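\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\diam}{\mathbf{diam}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Tight Bounds for Plane Diameter Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given a plane graph on $n$ vertices, we wish to reach diameter at most $d$ by drawing at most $q$ new edges, at most $k$ of them in each face. Golovach, Requil\'e and Thilikos solved this problem in time doubly exponential in $kd$. We solve it in $2^{O(kd^2(d+\log k))}\cdot n$ steps. On connected graphs we also solve it in $2^{O(d^2)}\cdot n^{O(d)}$ steps, whatever the budgets are, and we prove that both exponents of this bound are optimal under the Exponential Time Hypothesis. For fixed $k$ and inputs of diameter $O(d)$ we obtain $2^{O(d^2)}\cdot n$ steps, which is again optimal. The lower bound $2^{\Omega(d^2)}$ also holds without budgets, and for the {\sc Planar Diameter Completion} problem of Dejter and Fellows.
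\end{abstract}

\section{Introduction}

In 1993, Dejter and Fellows~\cite{DF} introduced {\sc Planar Diameter Completion}: can edges be added to a planar graph so that it stays planar and has diameter at most $d$? Its {\sc yes}-instances are closed under minors, so the Graph Minor Theorem~\cite{RS} puts it in {\sf FPT} with parameter $d$. This argument says nothing about the dependence on $d$. The outerplanar analogue is solvable in polynomial time~\cite{CGK}.

Golovach, Requil\'e and Thilikos~\cite{GRT} studied the case of a prescribed embedding. A \emph{completion} of a plane graph $G$ is a simple plane graph obtained by drawing new edges in the faces of $G$. It is a \emph{$k$-face completion} if no face receives more than $k$ edges. Their most general problem is the following.

\begin{center}
\fbox{\small\begin{minipage}{13cm}
{\sc Bounded Budget and Budget/Face Plane Diameter Completion (BBFPDC)}\\
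{\sl Input}: a plane graph $G$ on $n$ vertices, $q\in\mathbb N\cup\{\infty\}$, and integers $k,d\ge1$.\\
{\sl Question}: does $G$ have a $k$-face completion with at most $q$ new edges and diameter at most $d$?
\end{minipage}}
\end{center}

The problem is called BPDC when only the bound $q$ is imposed, BFPDC when only the bound $k$ is imposed, and PDC when neither is. The main theorem of~\cite{GRT} solves BBFPDC in
\[
O(n^3)+2^{2^{O(kd\log d)}}\cdot\alpha(q)^2\cdot n
\]
steps, where $\alpha(q)=q$ for finite $q$ and $\alpha(\infty)=1$. The same paper shows that BPDC and BFPDC are {\sf NP}-complete. Later, Lokshtanov, de Oliveira Oliveira and Saurabh~\cite{LOS} solved PDC in $2^{d^{O(d)}}\cdot n^{O(d)}$ steps. For connected non-embedded graphs of bounded degree, an $f(d)\cdot n^{O(d)}$-step algorithm with computable $f$ is given in~\cite{O}.

\head{Our results.}
We prove two lower bounds under the Exponential Time Hypothesis (ETH). Planar graphs of diameter $d$ have treewidth $O(d)$, so one might expect an exponent close to linear in $d$. The first bound rules this out.

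\begin{theorem}\label{thm:square}
Unless ETH fails, there is no $2^{o(d^2)}\cdot n^{O(d)}$-step algorithm for {\rm PDC}, for {\rm BPDC}, or for {\rm BFPDC} with any fixed $k\ge1$. This holds even for $3$-connected graphs of face-degree at most $4$ and diameter at most $d+1$. It also holds for {\sc Planar Diameter Completion}.
\end{theorem}

The second bound separates the budgeted problems from PDC, which is non-constructively fixed parameter tractable in $d$ (see~\cite{LOS}).

\begin{theorem}\label{thm:w1}
{\rm BPDC} and {\rm BFPDC} are {\sf W[1]}-hard when parameterized by $d$, even for $3$-connected graphs. Unless ETH fails, neither has an $f(d)\cdot n^{o(d)}$-step algorithm, for any computable $f$.
\end{theorem}

Our main result removes one exponential from the algorithm of~\cite{GRT} and matches both lower bounds.

\begin{theorem}\label{thm:main}
{\rm BBFPDC} can be solved deterministically
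\begin{itemize}
\item[\rm(i)] in $2^{O(kd^2(d+\log k))}\cdot n$ steps for every plane graph $G$;
\item[\rm(ii)] in $2^{O((D+kd)^2)}\cdot n$ steps if $G$ is connected and has diameter $D$;
\item[\rm(iii)] in $2^{O(d^2)}\cdot n^{O(d)}$ steps, for all $k$ and $q$, if $G$ is connected.
\end{itemize}
\end{theorem}

By Theorems~\ref{thm:square} and~\ref{thm:w1}, neither exponent in (iii) can be lowered by more than a constant factor. Part (iii) also improves the bound of~\cite{LOS} on connected graphs. For fixed $k$ and $D=O(d)$, part (ii) gives $2^{O(d^2)}\cdot n$, which is optimal by Theorem~\ref{thm:square}. We do not claim that (i) is optimal; see Section~\ref{sec:disc}.

The algorithms work as follows. In Section~\ref{sec:red} we describe the candidate completions by a grammar that assembles them along small separators. As in~\cite{GRT}, a partial solution is summarized by the distance vectors from its vertices to the separator. There are doubly exponentially many sets of vectors, but few of them matter in planar graphs. Building on Li and Parter~\cite{LP}, Fredslund-Hansen, Mozes and Weimann~\cite{FMW} showed that the distance patterns to a face of length $\ell$ form a weakly separated family, so that one graph has $O(\ell^2)$ patterns. We have to count the sets of maximal vectors over \emph{all} planar graphs. In Section~\ref{sec:prof} we bound their number by $2^{O(\ell^2)}\cdot d$, using a theorem of Oh, Postnikov and Speyer~\cite{OPS}. Section~\ref{sec:dp} gives the dynamic programming, and Section~\ref{sec:hard} proves the lower bounds.

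\section{Definitions and preliminaries}

We write $[m]=\{1,\dots,m\}$. We may assume that $n\ge4$ and $k\le 3n$. Our auxiliary graphs have edges of length $0$ or $1$; an edge has length $1$ unless we say otherwise.

\head{Plane graphs.}
Plane graphs are drawn on the sphere. Each face is given by its boundary walks, oriented with the face on their left. A \emph{corner} is an occurrence of a vertex in a boundary walk, and an isolated vertex has one corner. The \emph{face-degree} of a connected plane graph is the largest length of a boundary walk. Our algorithms allow loops and parallel edges among the new edges, since these can be deleted afterwards.

In a rooted forest, the \emph{root path} of a vertex joins it to the root of its tree. We use the standard decomposition of a planar graph along a spanning tree.

\begin{proposition}[see \cite{E}]\label{prop:td}
Given a planar graph with $m$ vertices and a rooted spanning tree of depth $h$, one can construct in $O(hm)$ steps a tree decomposition with $O(m)$ nodes and maximum degree $3$ in which every bag is the union of three root paths.
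\end{proposition}

\head{Weak separation.}
Two $\ell$-subsets $I,I'$ of $[2\ell]$ are \emph{weakly separated} if there are no cyclically ordered $i_1,i_2,i_3,i_4$ with $i_1,i_3\in I\setminus I'$ and $i_2,i_4\in I'\setminus I$.

\begin{proposition}[{\cite[Theorems 1.6 and 3.3]{OPS}}]\label{prop:ops}
Every inclusion-maximal family of pairwise weakly separated $\ell$-subsets of $[2\ell]$ has $\ell^2+1$ members, and is the family of face labels of a reduced plabic graph.
\end{proposition}

We need only the following basic facts about the graphs in this proposition~\cite{P,OPS}. Such a graph is drawn in a disc. It has $2\ell$ cyclically numbered boundary vertices of degree one. Its inner vertices are black or white and may be assumed to have degree at least three. The colored drawing determines the labels, distinct faces have distinct labels, and the labels on the two sides of an edge differ by exchanging one element.

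\begin{corollary}\label{cor:ops}
There are $2^{O(\ell^2)}$ such maximal families, and each is connected under exchanges of one element.
\end{corollary}

\begin{proof}
Together with the boundary circle, the graph is a planar map with $O(\ell^2)$ faces and minimum degree three. So it has $O(\ell^2)$ edges. There are $2^{O(m)}$ rooted planar maps with $m$ edges~\cite{T}, and each has $2^{O(m)}$ colorings. The second claim holds because any two faces in the disc are joined by a sequence of faces in which consecutive ones share an edge.
\end{proof}

\section{The reduction}\label{sec:red}

\head{Schemes.}
A \emph{scheme} has finitely many \emph{states} and \emph{rules}. Each state $A$ has a set $X_A$ of vertices, and there is a start state, for which this set is empty. A rule $\rho$ has the form $A\to A_1\cdots A_s$ with $0\le s\le3$. It carries a cost and a graph $J_\rho$ whose vertex set contains $X_A,X_{A_1},\dots,X_{A_s}$. No state can be reached from itself.

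A \emph{derivation} is a rooted tree of rules that expands the start state and every state produced on the way. Its cost is the sum of the costs, and its graph is the union of the graphs $J_\rho$. An occurrence of a state $A$ splits the derivation into the subtree that expands $A$ and the remaining rules. The corresponding unions are the \emph{inner} and the \emph{outer graph} at $A$. We require that they share no vertex outside $X_A$.

A scheme is \emph{faithful} if the graphs of all derivations are planar, and the minimum cost of a derivation whose graph has diameter at most $d$ equals the minimum number of new edges in a $k$-face completion of $G$ of diameter at most $d$. Both minima may be infinite.

\subsection{Decomposing the input}

\begin{lemma}\label{lem:input}
One can either reject the instance or construct a faithful scheme with
\begin{itemize}
\item[\rm(i)] $2^{O(dk\log 2k)}\cdot n$ rules, each $J_\rho$ having $O(kd)$ vertices;
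\item[\rm(ii)] $2^{O(k\log 2k)}\cdot n$ rules, each $J_\rho$ having $O(D+k)$ vertices and $O(k)$ components, if $G$ is connected and has diameter $D$.
\end{itemize}
The time needed is the bound on the number of rules times a polynomial in the bound on $|V(J_\rho)|$.
\end{lemma}

\begin{proof}
Distinct boundary walks of a face can only be connected by edges inside that face. We therefore reject if some face has more than $k+1$ of them. Fix a first corner on every boundary walk. Let $K$ be the graph whose nodes are the vertices, corners and faces of $G$. It contains the edges of $G$, and it joins each corner to its vertex, to its face, and to the next corner of its walk, if there is one. This graph is planar and connected, and has $O(n)$ nodes.

We encode completions by labeling the faces and the corners. A label of a face $f$ consists of
\begin{itemize}
\item a number $s\le k$, which gives \emph{slots} $(f,1),\dots,(f,2s)$;
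\item a division of the slots into possibly empty intervals, one for each boundary walk;
\item a perfect matching of the slots that can be drawn by disjoint arcs in $f$ when each interval is placed in order along its walk.
\end{itemize}
The last condition does not depend on the exact positions of the slots. To test it, shrink each walk to a point and apply Euler's formula to each component of the resulting rotation system. A face has $2^{O(k\log 2k)}$ labels.

A label of a corner of $f$ is a pair $(i,j)$ with $0\le i\le j\le2k$. It says that the slots $(f,i+1),\dots,(f,j)$ sit at this corner. A labeling is \emph{valid} if, on every walk, the intervals of the corners lie in the interval of the walk, the first starts where it starts, the last ends where it ends, and every corner but the first starts where its predecessor ends. Each of these conditions concerns one edge of $K$.

Every valid labeling describes a $k$-face completion, and every $k$-face completion has such a description. The \emph{graph of the labeling} consists of $G$, the corners, the slots and the matchings, together with edges of length $0$ from each corner to its vertex and to its slots. It is planar and has the same diameter as the completion.

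Apply Proposition~\ref{prop:td} to $K$ and a spanning tree chosen below, and attach a root with an empty bag to a leaf. A state is a node of the decomposition together with a labeling of its bag. Its set $X_A$ consists of the vertices and corners in the bag and the slots of the faces in the bag. For a node $t$, let $Y_t$ be the union of the bags of $t$ and its children. Each labeling of $Y_t$ that satisfies the conditions on the edges of $K[Y_t]$ gives a rule, whose states are its restrictions to these bags. Its graph $J_\rho$ is the graph of the labeling, restricted to the vertices, corners and slots of $Y_t$. Its cost is the number of matching edges of the faces whose topmost bag is that of $t$. By the axioms of a tree decomposition, this is a scheme whose derivations correspond to the valid labelings. Hence it is faithful.

For (i), take a breadth-first search tree of $K$ rooted at a vertex of $G$. The ends of a new edge are at distance at most $4$ in $K$, so we may reject if the depth exceeds $4d+2$. Then $|Y_t|=O(d)$.

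For (ii), take a breadth-first search tree of $G$. Attach each corner to its vertex and each face to one of its corners. Then $Y_t$ consists of a subtree of $G$ with $O(D)$ vertices and of $O(1)$ corners and faces.
\end{proof}

\subsection{Decomposing the completion}

When $k$ is large, many new edges may cross a separator of $G$. We then follow the short cycles of the unknown completion. Enumerating closed curves through $O(d)$ vertices is also the approach of~\cite{LOS}.

\begin{lemma}\label{lem:compl}
If $G$ is connected, one can construct in $n^{O(d)}$ steps a faithful scheme in which every $J_\rho$ is connected and has $O(d)$ vertices.
\end{lemma}

\begin{proof}
View each face as a strictly convex polygon on its corners. The sphere is obtained by gluing these polygons, and the new edges of a simple completion may be taken to be diagonals. A \emph{segment} is an edge of $G$ or a diagonal. The $O(n^2)$ segments cut the sphere into polynomially many \emph{cells}. A \emph{triangle} is spanned by three corners of one polygon.

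The start state is the whole sphere. Every other state $A$ consists of
\begin{itemize}
\item a closed disc bounded by a simple closed curve made of at most $2d+1$ segments, whose ends form $X_A$;
\item a set of \emph{selected} diagonals on this curve;
\item a counter in $\{0,\dots,2k\}$ for each face that has a diagonal on the curve.
\end{itemize}
The faces with counters are exactly those with cells both inside and outside the disc.

A rule $A\to A_1\cdots A_s$ has a triangle $\tau$ such that the cells of $A$ are partitioned into those of $\tau,A_1,\dots,A_s$. It \emph{uses} the vertices and segments on the boundaries of $\tau,A,A_1,\dots,A_s$. It selects some of the used diagonals, in agreement with each of its states. The graph $J_\rho$ consists of the used vertices, the used edges of $G$ and the selected diagonals, and it must be connected. The cost is half the number of selected sides of $\tau$. Finally, for each face $f$, add up the counters for $f$ present in $A_1,\dots,A_s$, and add the number of selected sides of $\tau$ if $\tau$ lies in $f$. This sum must be at most $2k$, and it must equal the counter of $A$ for $f$ if there is one. There are $n^{O(d)}$ candidate rules, and each is checked in polynomial time.

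Consider a derivation. Its triangles partition the cells, so they triangulate every polygon, and every used segment is a side of one of them. Any two discs of the derivation are nested or have disjoint interiors. Hence a vertex or segment that is used both in the subtree expanding $A$ and elsewhere lies on the boundary of $A$. This gives the separation property of a scheme. It also shows that all rules using a diagonal agree on whether it is selected. So the graph of the derivation is a completion. Each new edge is a side of two triangles, so the cost is the number of new edges. By induction, each counter is the number of selected sides of the triangles of its face inside its disc. The lowest rule whose subtree contains all triangles of $f$ therefore checks that $f$ receives at most $k$ edges.

Conversely, let $H$ be a $k$-face completion of diameter at most $d$, and let $T$ be a breadth-first search tree of $H$. Extend the new edges to triangulations of the polygons. The segments of these triangulations that are not in $T$ are dual to a spanning tree on the triangles. Root this dual tree. The triangles below a segment $e$ form a disc bounded by the cycle of $T+e$, which has at most $2d+1$ segments. Take these discs as states, select the new edges of $H$, and give the counters their true values. Each side of a triangle $\tau$ is in $T$, or its cycle bounds a state of the rule at $\tau$. So $J_\rho$ is spanned by the paths of $T$ between the vertices of $\tau$, and is connected. We obtain a derivation with graph $H$.
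\end{proof}

\section{Structures for dynamic programming}\label{sec:prof}

\head{Profiles.}
Let $J$ be a graph and $X=(x_1,\dots,x_b)$ a sequence of its vertices, called \emph{terminals}. Sets of terminals are listed in some fixed order. The \emph{vector} of $v\in V(J)$ is
\[
\phi_v=\big(\min\{\dist_J(v,x_i),\,d+1\}\big)_{i\in[b]}.
\]
The \emph{profile} of $(J,X)$ consists of the matrix with rows $\phi_{x_1},\dots,\phi_{x_b}$ and the set of coordinatewise maximal members of $\{\phi_v\mid v\in V(J)\}$.

\begin{lemma}\label{lem:glue}
Let $J=J_1\cup\dots\cup J_s$. Suppose that $X_i\subseteq V(J_i)$ contains every vertex that $J_i$ shares with another $J_j$, and that $X\subseteq\bigcup_iX_i$. Then the profile of $(J,X)$ is determined by the profiles of the pairs $(J_i,X_i)$ and the coincidences among the entries of $X,X_1,\dots,X_s$. It can be computed from these data in polynomial time.
\end{lemma}

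\begin{proof}
A path can pass from one $J_i$ to another only at a terminal of both. So a shortest path computation on the matrices gives the distances $\delta$ in $J$, truncated at $d+1$, between all vertices of $\bigcup_iX_i$. Let $v\in V(J_i)$ have vector $\phi$ in $(J_i,X_i)$. Its truncated distance in $J$ to $y\in X$ is
\[
\min\Big\{d+1,\ \min_{x\in X_i}\big(\phi(x)+\delta(x,y)\big)\Big\}.
\]
This expression is monotone in $\phi$, so the maximal vectors suffice.
\end{proof}

\head{Counting profiles.}
The next two lemmas count profiles over all graphs $J$ of the stated kind, of any size. The weak separation in the first proof is known~\cite{LP,FMW}; we include its short argument.

\begin{lemma}\label{lem:face}
The pairs $(J,X)$, where $J$ is a connected plane multigraph with unit lengths and $X$ is a boundary walk of length $\ell\ge1$, have $2^{O(\ell^2)}\cdot d$ profiles.
\end{lemma}

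\begin{proof}
The matrix has zero diagonal, and consecutive entries of a row differ by at most one. So there are at most $3^{\ell^2}$ matrices. If some vertex is at distance more than $d$ from $X$, then the only maximal vector is $(d+1,\dots,d+1)$. Assume that there is no such vertex.

Subdivide every edge once. We get a bipartite graph $J'$ with boundary walk $s_0,s_1,\dots,s_{2\ell}=s_0$. For $v\in V(J)$ let $f_v(i)=\dist_{J'}(v,s_i)$. Consecutive values of $f_v$ differ by exactly one, so the set $I_v=\{i\in[2\ell]\mid f_v(i)>f_v(i-1)\}$ has $\ell$ elements.

We claim that any two sets $I_u,I_v$ are weakly separated. Let $g=\dist_{J'}(u,\cdot)-\dist_{J'}(v,\cdot)$. This function does not increase along a shortest path towards $u$, and does not decrease along one towards $v$. Hence, for every $t$, each of the sets $\{g\le t\}$ and $\{g>t\}$ is empty or connected. If $I_u,I_v$ are not weakly separated, then $g$ rises, falls, rises and falls at four cyclically ordered steps of the walk. These steps cut the walk into four stretches. Take a maximum of $g$ on each stretch that follows a rise, and a minimum on each of the other two. Both maxima exceed both minima. So, for some $t$, two disjoint connected sets alternate around a face, which is impossible.

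Extend $\{I_v\mid v\in V(J)\}$ to a maximal weakly separated family $\mathcal W$. For $I\in\mathcal W$ define
\[
p_I(i)=2\,|I\cap[i]|-i,\qquad h(I)=\max_{v\in V(J)}\ \min_{i}\ \big(f_v(i)-p_I(i)\big).
\]
Each function $p_I+h(I)$ lies below some $f_v$. Conversely, $f_v=p_{I_v}+f_v(0)$ lies below $p_{I_v}+h(I_v)$. So the two sets of functions have the same maximal members. As $\phi_v$ is a monotone function of $f_v$, the pair $(\mathcal W,h)$ determines the maximal vectors.

If $I$ and $I'$ differ by one exchange, then $|p_I-p_{I'}|\le2$ everywhere, and therefore $|h(I)-h(I')|\le2$. Also $|h|=O(d+\ell)$. By Corollary~\ref{cor:ops}, there are $2^{O(\ell^2)}$ choices for $\mathcal W$, and for each of them $O(d+\ell)\cdot5^{\ell^2}$ choices for $h$.
\end{proof}

\begin{lemma}\label{lem:count}
Consider pairs $(J,X)$ where $J$ is planar and $X\subseteq V(J)$.
\begin{itemize}
\item[\rm(a)] Those in which $X$ lies in a subgraph with at most $L$ vertices and at most $c$ components have $2^{O((L+cd)^2)}$ profiles.
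\item[\rm(b)] Those with $|X|=b\ge1$ have $2^{O(bd(d+\log b))}$ profiles.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may assume, by Lemma~\ref{lem:glue}, that $X$ is the vertex set of the subgraph. In both parts, contract the edges of length $0$, remove loops and parallel edges, and record which terminals merge. Then delete the vertices at distance more than $d$ from $X$, and record whether there were any. The deletion changes no remaining vector. The records take at most $2|X|^{|X|}$ values. So we may assume that $J$ is simple, has unit lengths, and has all its vertices within distance $d$ of $X$.

(a) Inside a component of $J$, the components of the given subgraph can be linked one after another by paths of length at most $2d+1$. Hence the terminals of each component of $J$ lie in a tree, and these trees have at most $M=L+2cd$ vertices in total. Embed each component and cut it open along its tree. A tree with $m\ge1$ edges becomes a face of length $2m$, to which Lemma~\ref{lem:face} applies. A tree with no edge gives at most $d+1$ profiles. So there are $2^{O(M^2)}$ choices for the profiles of all components. Joining the copies of each vertex by edges of length $0$ restores the distances of $J$. There are $M^{O(M)}$ ways to group the copies and name the terminals, and Lemma~\ref{lem:glue} completes the proof.

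(b) We split $J$ into $O(b)$ pieces to which (a) applies. We may assume that $J$ has $m\ge4$ vertices. Let $F$ be a breadth-first search forest with root set $X$; its depth is at most $d$. Extend a drawing of $J$ to a triangulation. Let $T^*$ be the graph on its triangles in which two triangles are adjacent if they share an edge not in $F$. As $F$ is a forest, $T^*$ is connected. It has maximum degree at most $3$, $2m-4$ nodes and $2m-6+b$ edges. So a spanning tree of $T^*$ omits $b-1$ edges.

Root such a tree. Mark the ends of the omitted edges and one triangle at each terminal, and close the marked set under lowest common ancestors. At most $6b$ triangles are marked. A \emph{part} is a single marked triangle or a component of the unmarked ones. There are $O(b)$ parts, and at most two edges of $T^*$ leave an unmarked part.

The \emph{anchors} of a marked part are its three vertices. The anchors of an unmarked part are the ends of the edges of the triangulation across which $T^*$ leaves it. For a part $P$, let $X_P$ be the vertex set of the root paths of its anchors. Let $J_P$ consist of these paths and of the vertices and edges of $J$ on the triangles of $P$. Then $J=\bigcup_PJ_P$ and $X\subseteq\bigcup_PX_P$.

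We check that a vertex $v$ shared by $J_P$ and another $J_Q$ lies in $X_P$. We may assume that $P$ is unmarked and that $v$ lies on one of its triangles. Let $F_v$ be the subtree of $F$ rooted at $v$. Since $v\in V(J_Q)$, some triangle of $Q$ meets $F_v$. A closed curve running tightly around $F_v$ visits all triangles that meet $F_v$. It crosses only edges with an end in $F_v$, and at most one of these is in $F$. Hence $T^*$ leaves $P$ across an edge with an end in $F_v$. This end is an anchor, so $v\in X_P$.

By (a), each $(J_P,X_P)$ has one of $2^{O(d^2)}$ profiles. There are $(2bd)^{O(bd)}$ choices for the coincidences among the terminals. Lemma~\ref{lem:glue} now gives the bound.
\end{proof}

\section{Dynamic programming}\label{sec:dp}

The \emph{inner} and \emph{outer profiles} of a state $A$ are the profiles, with terminals $X_A$, of the inner and outer graphs at $A$ in all derivations.

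\begin{lemma}\label{lem:dp}
Suppose that a scheme has $r$ rules, that every $J_\rho$ has at most $b$ vertices, and that every state has at most $N$ inner and outer profiles. Then the minimum cost of a derivation whose graph has diameter at most $d$ can be computed in $(N\cdot(d+2)^b)^{O(1)}\cdot r$ steps.
\end{lemma}

\begin{proof}
First discard the rules that occur in no derivation, by one bottom-up and one top-down pass. Consider a remaining rule $\rho\colon A\to A_1\cdots A_s$. By Lemma~\ref{lem:glue}, with all vertices of $J_\rho$ as its terminals:
\begin{enumerate}
\item the inner profiles at $A_1,\dots,A_s$ determine the inner profile at $A$;
\item the outer profile at $A$ and the inner profiles at the states $A_j$, $j\ne i$, determine the outer profile at $A_i$;
\item the outer profile at $A$ and the inner profiles at $A_1,\dots,A_s$ determine the profile of the whole graph with terminals $V(J_\rho)$.
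\end{enumerate}
States are expanded independently of each other, so every combination of these profiles occurs in a derivation. We can thus list exactly the inner profiles of all states bottom-up by 1, and then their outer profiles top-down by 2.

Now annotate each state with an inner and an outer profile. Every rule, with every choice of an outer profile for $A$ and inner profiles for $A_1,\dots,A_s$, gives an annotated rule by 1 and 2. Keep it if the profile given by 3 has no entry $d+1$. This says that every vertex of $J_\rho$ is within distance $d$ of all vertices.

In an annotated derivation, the inner annotations are the true profiles by induction from the leaves. The outer annotations are then true by induction from the root. Every vertex belongs to some $J_\rho$. So the derivations made of kept rules correspond exactly to the original derivations whose graph has diameter at most $d$. One more bottom-up pass finds the cheapest. Each rule has at most $N^4$ annotations, and a profile has size $(d+2)^{O(b)}$.
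\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:dp} to a faithful scheme and compare the result with $q$. All inner and outer graphs are planar. Except at the start state, each contains a graph $J_\rho$ that contains its terminals.

For (i), use Lemma~\ref{lem:input}(i) and Lemma~\ref{lem:count}(b) with $b=O(kd)$. For (ii), use Lemma~\ref{lem:input}(ii) and Lemma~\ref{lem:count}(a) with $L=O(D+k)$ and $c=O(k)$. For (iii), use Lemma~\ref{lem:compl} and Lemma~\ref{lem:count}(a) with $L=O(d)$ and $c=1$.
\end{proof}

\section{Hardness proofs}\label{sec:hard}

\subsection{Frames}

We first show that we may prescribe the faces that accept new edges and the vertices whose distances matter. The construction adapts the webs and masts of~\cite{GRT}, so that their depth does not depend on the lengths of the faces.

A \emph{frame} is a connected simple plane graph $S$ with a set of \emph{open} faces, at least two \emph{terminals}, and an integer $\Lambda\ge2$, such that
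\begin{itemize}
\item the open faces are bounded by induced cycles of length at least $4$, any two of which share at most one vertex;
\item every terminal is incident to a face that is not open;
\item every vertex is within distance $\Lambda$ of a terminal.
\end{itemize}
A set $E'$ of new edges, drawn without crossings in the open faces, is \emph{good} if any two terminals are within distance $\Lambda$ in $S+E'$.

\begin{lemma}\label{lem:frame}
From a frame one can construct, in time polynomial in $|E(S)|$ and $\Lambda$, a $3$-connected plane graph $G$ with $O(\Lambda\cdot|E(S)|)$ vertices whose faces are the open faces and triangles. A completion $G+E'$ has diameter at most $7\Lambda$ if and only if $E'$ is good. If any two terminals are within distance $\Lambda+1$ in $S$, then $\diam(G)\le7\Lambda+1$.
\end{lemma}

\begin{proof}
To \emph{fill} a face with boundary walk $w^0_1\cdots w^0_r$ \emph{to depth $h$}, draw in it concentric cycles $w^j_1\cdots w^j_r$ for $j\in[h-1]$. Join $w^j_i$ to $w^{j-1}_i$ and $w^{j-1}_{i+1}$, with lower indices modulo $r$, and join a new \emph{center} to the last cycle. The center is at distance $h$ from the boundary. Away from the center, the projection $w^j_i\mapsto w^0_i$ sends every edge to an edge or a vertex.

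At each terminal attach a triangle with two new vertices, inside a face that is not open. Fill these triangles to depth $3\Lambda$, and all other faces that are not open to depth $\Lambda$. The result $G$ is simple. Its faces are bounded by cycles, and two of them meet in at most a vertex or an edge. Hence $G$ is $3$-connected. New edges can only lie in open faces.

Every vertex of $G$ is within distance $3\Lambda$ of a terminal. This gives both upper bounds on the diameter. Conversely, let $\diam(G+E')\le7\Lambda$, and take a shortest path between the centers of the triangles at two terminals $t,t'$. It has a subpath of length at most $\Lambda$ between these triangles. This subpath is too short to visit a center. Its projection contains a walk from $t$ to $t'$ in $S+E'$ of length at most $\Lambda$.
\end{proof}

\subsection{The dependence on $d$}

We encode a formula of size $N$ with $d=O(\sqrt N)$. Variables and clauses lie on two sides, joined by only three paths. An occurrence of a variable is identified by its three distances to these paths, which leaves room for $\Theta(d^2)$ occurrences. Distances to a small separator are also used to encode data in the lower bounds of~\cite{ACK} for weighted planar graphs.

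\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take a CNF formula with clauses of size two or three. Replace a variable with $r$ occurrences by variables $y_1,z_1,\dots,y_r,z_r$ and the clauses $y_i\vee z_i$ and $\overline z_i\vee\overline y_{i+1}$, with indices modulo $r$. These force all $y_i$ and all $\overline z_i$ to be equal. Replace the $i$-th occurrence by $y_i$ if it is positive and by $z_i$ if it is negative. Now every variable occurs once negatively and once or twice positively. Every clause has two or three distinct variables and is all positive or all negative. Let $N$ be the total number of variables and clauses. By the Sparsification Lemma~\cite{IPZ}, ETH excludes a $2^{o(N)}$-step satisfiability test for such formulas.

\head{Colors.}
Let $s=\lceil\sqrt N\rceil$. Color the variables greedily with $s+7$ colors, using each color at most $s$ times, so that the variables of a clause get distinct colors. This is possible because, at each step, at most $s$ colors are exhausted and at most $6$ are forbidden. Next color the clauses so that two clauses containing variables of a common color get distinct colors. A clause conflicts with at most $9s$ others, so $9s+1$ colors suffice. Then add $9s+1$ to the colors of the positive clauses. All colors lie in $[m]$, where $m=18s+2$. An occurrence is determined by the colors of its variable and its clause. Put $W=3m+4$.

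Each occurrence $e$ has a terminal $u_e$ \emph{owned} by its variable and a terminal $v_e$ owned by its clause. Let $t$ be one of them, let its owner have color $i$, and let the owner of the other have color $j$. Put
\[
\lambda(t)=i+2j<W,\qquad \mu(t)=7W+2\lambda(t),\qquad\beta(t)=6W-\lambda(t).
\]
The \emph{main} terminals of a variable are those of its positive occurrences. A clause has one main terminal, the one with the largest $\lambda$. The other terminals $t_1,\dots,t_p$ of an owner, where $p\in\{1,2\}$, are \emph{secondary}. Let $\lambda_0$ be the least value of $\lambda$ on the main terminals of the owner. By the choice of colors, $\lambda(t_h)\le\lambda_0-2$ for all $h\in[p]$.

\head{Gadgets.}
The gadget of an owner has an \emph{apex} $a$, a \emph{foot} $f$, and a chain of $4$-cycles $Q_h=o_{h-1}\,l_h\,o_h\,r_h$ for $h\in[p]$. These cycles bound open faces. We add the following internally disjoint paths, each of length at least $W$.
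\[
\begin{array}{l|l}
\text{ends}&\text{length}\\\hline
o_0\text{ and }a&6W+2\lambda_0-4\\
r_h\text{ and }f&5W-\lambda_0\\
\text{each main }t\text{ and }o_p&W+4-2p+2(\lambda(t)-\lambda_0)\\
\text{each main }t\text{ and }f&\beta(t)\\
t_h\text{ and }l_h&W+\lambda_0-\lambda(t_h)-2\\
t_h\text{ and }a&\mu(t_h)
\end{array}
\]
To draw the gadget, place $a,Q_1,\dots,Q_p$, the main terminals and $f$ from top to bottom. The paths from $a$ through $t_h$ to $l_h$ are nested on the left. The paths from $r_h$ to $f$ are nested on the right.

A face $Q_h$ can receive the \emph{vertical} edge $o_{h-1}o_h$ or the \emph{horizontal} edge $l_hr_h$, but not both. The main terminals are \emph{served} if some $Q_h$ receives its vertical edge. The terminal $t_h$ is served if $Q_h$ receives its horizontal edge.

Consider the paths in the gadget from a terminal $t$ to $a$ avoiding $f$, and from $t$ to $f$ avoiding $a$. We claim that their least lengths are at most $\mu(t)$ and $\beta(t)$, with equality in both exactly when $t$ is not served. A path through another terminal has length at least $9W\ge\mu(t)$ in the first case and at least $7W\ge\beta(t)$ in the second. Apart from the direct paths in the table, four routes remain.
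\begin{itemize}
\item From a main $t$ through $o_0$ to $a$, the least length is $\mu(t)$ minus the number of vertical edges.
\item From $t_h$ through some $r_{h'}$ to $f$, it is $\beta(t_h)-1$ if $t_h$ is served and $\beta(t_h)$ otherwise.
\item From a main $t$ through some $r_h$ to $f$, it is at least $6W-\lambda_0\ge\beta(t)$.
\item From $t_h$ through $o_0$ to $a$, it is at least $7W+2\lambda_0-4\ge\mu(t_h)$.
\end{itemize}
This proves the claim.

\head{The two sides.}
The variable side has a vertex $a$ and a path of length $2W$, the \emph{spine}, with ends $b$ and $c$. All variable gadgets have apex $a$. The foot of a gadget of color $i$ is the vertex of the spine at distance $W+3i$ from $b$. Drawing the gadgets in the order of their feet leaves $a,b,c$ on the outer face. The clause side is built in the same way, with vertices $a',b',c'$. Join $a$ to $c'$, $b$ to $b'$ and $c$ to $a'$ by paths of length $7W$, reflecting one side if necessary. With $\Lambda=21W-1$, this is a frame $S$.

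Inside a side, a path from the apex to the spine has length at least $(6W-4)+4W\ge9W$. So, for the distances from a terminal within its side, it suffices to consider paths to the apex that avoid the spine, and paths to the ends of the spine that avoid the apex. For an occurrence $e$ with variable color $i$ and clause color $j$, let
\[
\mathbf z_e=(2i+4j,\ 2i-2j,\ -4i-2j),\qquad \mathbf w=(7W,7W,7W).
\]
By the claim, the distances within its side from $u_e$ to $(a,b,c)$ are at most $\mathbf w+\mathbf z_e$. Those from $v_e$ to $(c',b',a')$ are at most $\mathbf w-\mathbf z_e$. In each case, equality holds in all three coordinates exactly when the terminal is not served.

Two terminals on the same side are within distance $18W$. If $e\ne e'$, then $\mathbf z_e-\mathbf z_{e'}$ is a non-zero vector with sum zero. It has a negative coordinate, so $\dist_S(u_e,v_{e'})\le\Lambda$. Also $\dist_S(u_e,v_e)\le\Lambda+1$. A path of length at most $\Lambda$ between the sides uses exactly one joining path. Hence $u_e$ and $v_e$ come within distance $\Lambda$ exactly when one of them is served. So a set of new edges is good if and only if it serves $u_e$ or $v_e$ for every occurrence $e$.

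\head{Correctness.}
Suppose that the formula has a satisfying assignment. Give each true variable its vertical edge and each false variable its horizontal edge. This serves $u_e$ for every true literal $e$. In each clause pick the terminal of a true literal. If it is main, add all horizontal edges. If it is $t_h$, add the vertical edge in $Q_h$ and the horizontal edge in the other open face, if there is one. This serves the other terminals of the clause, so the new edges form a good set.

Conversely, given a good set, make a variable true if it received its vertical edge. A clause gadget cannot serve all its terminals. So each clause has an occurrence $e$ for which $u_e$ is served, and this literal is true.

Lemma~\ref{lem:frame} yields an equivalent instance of PDC with $d=7\Lambda=\Theta(\sqrt N)$ and $n=O(N^2)$. The graph is $3$-connected, with face-degree $4$ and diameter at most $d+1$. For these values, $2^{o(d^2)}\cdot n^{O(d)}=2^{o(N)}$. Every completion is a $1$-face completion, so the answer is the same for every $k\ge1$, and for $q=3n$. By Whitney's theorem the embedding is unique, so the answer is also the same for {\sc Planar Diameter Completion}.
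\end{proof}

\subsection{The exponent of $n$}

We now stack $O(d)$ long rows. A tight budget forces the new edges to align consecutive rows, and the shifts of the rows select the vertices of a clique. To cope with shifts that change along a row, we repeat all tests many times, an idea taken from~\cite{LMS}.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Deciding whether a graph $\Gamma$ on $[\nu]$ has a clique of size $\kappa\le\nu$ is {\sf W[1]}-hard, and under ETH it has no $f(\kappa)\cdot\nu^{o(\kappa)}$-step algorithm~\cite{CHKX}. It suffices to give a polynomial reduction with $d=O(\kappa)$.

Let $z_v=v+2\nu v^2$ and $R=z_\nu$. For $u\ne v$, the number $z_u-z_v$ is non-zero and determines $(u,v)$: its residue modulo $2\nu$ gives $u-v$, and then we get $u^2-v^2$. For $0\le j<i\le\kappa$ put
\[
Z_{ij}=\{z_v\mid v\in[\nu]\}\ \text{ if }j=0,\qquad Z_{ij}=\{z_u-z_v\mid \{u,v\}\in E(\Gamma)\}\ \text{ if }j>0.
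\]
Then $\Gamma$ has a $\kappa$-clique if and only if there are integers $\theta_0=0,\theta_1,\dots,\theta_\kappa$ such that
\begin{equation}\label{eq:shift}
\theta_i-\theta_j\in Z_{ij}\qquad\text{for all }0\le j<i\le\kappa .
\end{equation}

\head{Rows and marks.}
Put $m=2\kappa-1$ and $B=mR$. A \emph{test} is a triple $(i,j,s)$ with $0\le j<i\le\kappa$, $|s|\le B$ and $s\notin Z_{ij}$. Concatenate $B+1$ copies of the list of all tests. Give the $p$-th entry the \emph{position} $10Bp$, and let $N$ exceed the last position by $10B$.

There are rows $0,\dots,m$. Even rows have $N+R$ \emph{letters} and odd rows have $N$, numbered from the left. Let $r(0)=0$ and $r(i)=2i-1$ for $i\in[\kappa]$. For each entry $(i,j,s)$ with position $P$, \emph{mark} letter $P$ of row $r(i)$ and letter $P+s$ of row $r(j)$.

\head{The frame.}
A letter of row $r$ is a vertical path on four vertices, with \emph{levels} $4r+1,\dots,4r+4$ from top to bottom. Its ends are its \emph{ports}, and its second vertex is a terminal. In a marked letter, subdivide the top edge by an extra vertex of level $4r+2$. Join a vertex $a$ of level $0$ to the top ports of row $0$. Join a vertex $b$ of level $L=4m+5$ to the bottom ports of row $m$.

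For each $r<m$, draw a cycle through the bottom ports of row $r$ from left to right and then the top ports of row $r+1$ from right to left. Consecutive ports on this cycle are joined by paths of length $3$. Each inner vertex of such a path gets the level of the port adjacent to it. The cycle bounds an open face, called \emph{gap} $r$. The graph built so far is the \emph{stack}.

Finally, join $a$ and $b$ by an outer path of length $5L$. For $0\le r\le m+1$, its vertex $g_r$ at distance $3L-4r$ from $a$ along the path is a terminal. With $\Lambda=3L-1$, this is a frame. Apply Lemma~\ref{lem:frame} and put $d=7\Lambda=O(\kappa)$. The budget is $k=N+R$ for BFPDC and $q=m(N+R)$ for BPDC.

Every edge of the stack, old or new, changes the level by at most one. So a terminal $t$ of row $r'$, whose level is $c=4r'+2$, has distances $c+\xi$ to $a$ and $L-c+\eta$ to $b$ in the completed stack, with $\xi,\eta\ge0$. We have
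\[
\dist(t,g_r)=3L+\min\{\xi+(c-4r),\ \eta-(c-4r)\},\qquad |c-4r|\ge2 .
\]
If $\xi,\eta\le1$, all these distances are at most $\Lambda$. The cases $r=r'$ and $r=r'+1$ give the converse. Two terminals of the stack with $\xi\le1$ are within distance $2L$, and two terminals of the outer path are within distance $L$. Hence the new edges form a good set if and only if $\xi,\eta\le1$ for every terminal of the stack.

\head{From a clique to a completion.}
Let $\theta$ satisfy~\eqref{eq:shift}, so that $0\le\theta_i\le R$. For $x\in[N+R]$, \emph{column} $x$ consists of letter $x$ of every even row and letter $\min\{\max\{x-\theta_i,1\},N\}$ of row $2i-1$, for every $i\in[\kappa]$. Join the facing ports of consecutive letters of each column. This adds $N+R$ non-crossing edges to each gap, and every letter is in a column.

The indices in a column differ by at most $R$, so two marks in a column would come from the same entry $(i,j,s)$. The first and last letters of the rows are unmarked, so this would mean $\theta_i-\theta_j=s\notin Z_{ij}$. Thus every column has at most one mark, and $\xi,\eta\le1$ everywhere.

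\head{From a completion to a clique.}
Take a good set that respects one of the two budgets. A shortest path in the stack from a terminal to $a$ or $b$ is monotone in the level, and at most one of its edges keeps the level. So it crosses each gap on its way from a port to a port in at most two edges. Such a crossing cannot use the middle edge of a path of length $3$ between ports.

Fix a gap and merge each port with its two neighbors on the cycle. Consider the graph on these $2N+R$ ports formed by the new edges. By the previous paragraph, each of its components contains ports of both rows. So it has at most $N$ components and at least $N+R$ edges. Either budget forces equality in every gap. Hence each component contains exactly one port of the odd row. Mapping each port of the even row to that port defines, for gap $r$, a surjection $\pi_r\colon[N+R]\to[N]$. It is non-decreasing because the components do not cross. In particular, $0\le x-\pi_r(x)\le R$.

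Call $x$ a \emph{break} if $\pi_r(x+1)=\pi_r(x)$ for some $r$. There are at most $mR=B$ breaks. The \emph{window} of a copy of the test list is the interval spanned by its positions, extended by $2B$ on both sides. The $B+1$ windows are disjoint, so one of them contains no break. On this window, $x-\pi_r(x)$ is a constant $c_r\in\{0,\dots,R\}$ for each $r$. Put
\[
\sigma_0=0,\qquad\sigma_{r+1}=\sigma_r+(-1)^rc_r,\qquad\theta_i=\sigma_{r(i)} .
\]
Any two of the numbers $\sigma_r$ differ by at most $B$.

Suppose that $s=\theta_i-\theta_j\notin Z_{ij}$ for some $j<i$. Then $(i,j,s)$ is a test, and it has a position $P$ in our copy. Follow a shortest path in the stack to $a$ from the terminal of letter $x_m=P+\theta_i-\sigma_m$ of row $m$. It visits one letter $x_r$ of each row $r$. Consecutive indices are related by $\pi_r$, so they differ by at most $R$. Hence all $x_r$ are within $2B$ of $P$ and lie in the window. It follows that $x_r+\sigma_r=P+\theta_i$ for all $r$. So $x_{r(i)}=P$ and $x_{r(j)}=P+s$. Both letters are marked, and the path has two edges that keep the level. This contradiction proves~\eqref{eq:shift}, so $\Gamma$ has a $\kappa$-clique.
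\end{proof}

\section{Discussion}\label{sec:disc}

For inputs of face-degree at most $\Delta$, PDC is solved in~\cite{GRT} in $O(n^3)+2^{2^{O(\Delta d\log d)}}\cdot n$ steps. A connected {\sc yes}-instance of this kind has diameter at most $\Delta d$, and each face takes fewer than $\Delta$ new edges. One breadth-first search either rejects the instance or shows that $D\le2\Delta d$. So Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:square} give the following.

\begin{corollary}
On connected plane graphs of face-degree at most $\Delta$, {\rm PDC} and {\rm BBFPDC} can be solved in $2^{O((\Delta d)^2)}\cdot n$ steps. For every fixed $\Delta\ge4$, the exponent $O(d^2)$ is optimal under ETH.
\end{corollary}

By Whitney's theorem, Theorem~\ref{thm:main}(iii) also solves {\sc Planar Diameter Completion} on $3$-connected graphs. Since $n^{O(d)}\le2^{O(d^2+\log^2n)}$, it takes $2^{O(d^2)}$ steps whenever $d\ge\log n$.

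Two gaps remain for smaller $d$. First, we have not obtained a $2^{O(d^2)}\cdot n^{O(1)}$-step algorithm for PDC on all plane graphs. By Theorem~\ref{thm:w1}, such an algorithm would have to exploit the absence of budgets. Second, for fixed $k$ and inputs of arbitrary diameter, our bounds on the exponent of an {\sf FPT}-algorithm for BBFPDC are $\Omega(d^2)$ and $O(d^3)$. The extra factor $d$ comes from Lemma~\ref{lem:count}(b), where the terminals need not lie in a small connected subgraph.

\end{document}
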